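\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\DeclareMathOperator{\Mod}{mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ge}{\Gamma^{\mathrm{ess}}}

\begin{document}
\title[Reciprocal lower bound in metric cubes]{Reciprocal lower bound on modulus in metric cubes of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

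\begin{abstract}
We determine when the reciprocal lower bound of Rajala and Romney extends to higher dimensions. Let $Q$ be a metric space homeomorphic to the $n$-cube with finite Hausdorff $n$-measure. Divide the coordinate directions into groups of sizes $k_1,\dots,k_m$, let $\Gamma_i$ be the family of sets spanning $Q$ in the directions of the $i$th group, and let $\sum 1/p_i=1$. If at most one $k_i$ exceeds $1$, then $\prod(\Mod_{p_i}\Gamma_i)^{1/p_i}\ge\omega_n/(\omega_{k_1}\cdots\omega_{k_m})$, and this is optimal. In every other case the product can be arbitrarily small, even for smooth cubes in $\R^n$ and whatever coefficients are used to define spanning. This answers in the negative a question of Lohvansuu and Rajala on the duality of moduli. For metric surfaces, we refine the optimal constant $\pi/4$ to one determined by the tangent norms.
\end{abstract}

\maketitle

\section{Introduction}

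A plane quadrilateral $Q$ carries two families of curves, $\Gamma_1(Q)$ and $\Gamma_2(Q)$, each joining a pair of opposite sides, and their conformal moduli have product $1$. Rajala \cite{Raj17} used an approximate form of this identity to decide which \emph{metric surfaces} are quasiconformally equivalent to plane domains. Here a metric surface is a metric space homeomorphic to $\R^2$ on which the Hausdorff measure $\cH^2$ is locally finite.

Rajala and Romney \cite{RR} then found that half of the identity survives on every metric surface: the product is at least $(\pi/8000)^2$. They conjectured that the best constant is $(\pi/4)^2$, and this was confirmed by Eriksson-Bique and Poggi-Corradini.

\begin{thm}[\cite{EP}]\label{thm:EP}
If $Q$ is a quadrilateral in a metric surface, $1<p<\infty$ and $1/p+1/q=1$, then
\begin{equation}\label{eq:EP}
(\Mod_p\Gamma_1(Q))^{1/p}(\Mod_q\Gamma_2(Q))^{1/q}\ge\pi/4 .
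\end{equation}
\end{thm}

The paper \cite{EP} also gives the corresponding bound in higher dimensions for one family of curves and the hypersurfaces that cut them. In Euclidean space, the exact duality between such families goes back to Gehring and Ziemer; see \cite{Zie}.

Less is known for surfaces of intermediate dimension. Lohvansuu \cite{Loh} considered the $k$-dimensional and $(n-k)$-dimensional surfaces that span a Lipschitz cube in $\R^n$ in complementary directions. He proved that the analogue of the left side of \eqref{eq:EP} is at most $1$, and asked whether it is also at least $1$ \cite[Question 4.1]{Loh}. The case $2\le k\le n-2$ is listed as an open problem in Rajala's survey \cite[Section 3]{Raj24}. Equality does hold for a different modulus, defined by differential forms \cite{FH,KP}.

We settle the lower bound for every way of dividing the directions of a cube. Put $I=[-1,1]$. A \emph{metric $n$-cube} is a metric space $Q$ with $\cH^n(Q)<\infty$, together with a homeomorphism $h\colon I^n\to Q$. It is \emph{Euclidean} if $Q\subset\R^n$ with the Euclidean metric, and \emph{smooth} if in addition $h$ extends to a diffeomorphism of $\R^n$. For a nonempty proper subset $J\subset\{1,\dots,n\}$, let $\pi_J\colon Q\to I^J$ consist of the $J$-coordinates of $h^{-1}$, and put $A_J=\pi_J^{-1}(\partial I^J)$.

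\begin{defi}
Let $k=\#J$. A compact set $S\subset Q$ is \emph{$J$-spanning} if, for every open $U\supset S$, the homomorphism
\[
H_k(U,U\cap A_J;\Z)\to H_k(Q,A_J;\Z)\cong\Z
\]
is onto. It is \emph{$J$-essential} if $\pi_J|_{A_J}$ has no continuous extension $S\cup A_J\to\R^J\setminus\{0\}$. The families of such sets are denoted by $\Gamma_J$ and $\Ge_J$, respectively.
\end{defi}

A Borel function $\rho\colon Q\to[0,\infty]$ is \emph{admissible} for one of these families if $\int_S\rho\,d\cH^k\ge1$ for each member $S$. The modulus $\Mod_p$ of the family is the infimum of $\int_Q\rho^p\,d\cH^n$ over admissible $\rho$.

Every compact set that carries a nonzero class of $H_k(Q,A_J;G)$, for any abelian group $G$, is essential. In particular $\Gamma_J\subset\Ge_J$. For $k=1$, both families have the same modulus as the curves joining the two faces that make up $A_J$. These facts are checked in Lemma \ref{lem:basic}.

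We prove lower bounds for the smaller families and construct counterexamples for the larger ones. The main theorem therefore applies to every intermediate notion of spanning. Let $\omega_k$ be the volume of the Euclidean unit $k$-ball.

\begin{thm}\label{thm:main}
Let $J_1,\dots,J_m$ be a partition of $\{1,\dots,n\}$ into $m\ge2$ nonempty sets, and let $k_i=\#J_i$. Let $p_1,\dots,p_m\in(1,\infty)$ satisfy $\sum1/p_i=1$.
\begin{enumerate}
\item[(a)] Suppose that at most one $k_i$ is greater than $1$. Then every metric $n$-cube satisfies
\begin{equation}\label{eq:main}
\prod_{i=1}^m(\Mod_{p_i}\Gamma_{J_i})^{1/p_i}\ge\frac{\omega_n}{\omega_{k_1}\cdots\omega_{k_m}} .
\end{equation}
For Euclidean cubes, the optimal right side is $1$. Equality holds in \eqref{eq:main} for $I^n$ with the $\ell^\infty$-metric.
\item[(b)] Suppose that at least two $k_i$ are greater than $1$. Then for every $\varepsilon>0$ there is a smooth $n$-cube for which
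\[
\prod_{i=1}^m(\Mod_{p_i}\Ge_{J_i})^{1/p_i}<\varepsilon .
\]
\end{enumerate}
\end{thm}

For $m=2$, part (a) is due to \cite{EP}, and to \cite{Zie} in the Euclidean case; for $n=2$ it is Theorem \ref{thm:EP}. For $m=n$, it bounds the product for the $n$ families of curves joining opposite faces by $\omega_n/2^n$ from below. This is a version for moduli of the Besicovitch--Derrick inequality \cite{Der}.

Lohvansuu's families consist of images of Lipschitz relative cycles that generate $H_k(Q,A_J;\Z)$. These images are spanning sets, so part (b) answers the question above.

\begin{cor}
Let $2\le k\le n-2$, $1<p<\infty$ and $1/p+1/q=1$. Let $\Gamma_A$ and $\Gamma_B$ be the families of $k$-dimensional and $(n-k)$-dimensional surfaces of \cite{Loh}. Then the infimum of $(\Mod_p\Gamma_A)^{1/p}(\Mod_q\Gamma_B)^{1/q}$ over smooth cubes in $\R^n$ is $0$.
\end{cor}

The constant in \eqref{eq:EP} cannot be raised for all metric surfaces at once, but it can be adapted to the surface. Write a metric surface as a disjoint union of Borel sets $R\cup P$, where $R$ is countably $2$-rectifiable and $P$ is purely $2$-unrectifiable. Almost every $x\in R$ has a tangent normed plane \cite{Kir}. Let $B_x$ be its unit ball and $\Pi_x$ an origin-centered parallelogram of least area containing $B_x$. Put
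\[
\Lambda(x)=\frac4\pi\cdot\frac{|B_x|}{|\Pi_x|}\quad\text{on }R,\qquad\Lambda=0\quad\text{on }P .
\]
Thus $\Lambda\le4/\pi$, with equality exactly where the tangent plane is isometric to $(\R^2,\ell^\infty)$. Where the tangent plane is Euclidean, $\Lambda=1$.

\begin{thm}\label{thm:surface}
In Theorem \ref{thm:EP}, the constant $\pi/4$ may be replaced by $1/\|\Lambda\|_{L^\infty(Q)}$. This value is attained in every normed plane. Moreover, \eqref{eq:EP} is strict unless $\Lambda=4/\pi$ on a subset of $Q$ of positive measure.
\end{thm}

Theorem \ref{thm:main}(a) and Theorem \ref{thm:surface} are obtained by applying the Lipschitz approximation of \cite{EP} to several curve families at once. The main work is in Theorem \ref{thm:main}(b), which reduces to $n=4$.

There we build two systems of surfaces in $I^4$, one for each pair of directions, that meet in only $7^r$ points. Each system contains enough integer cycles to avoid any set of fewer than $3^r$ of these points. An essential set must then either have large area near $3^r$ of the points, or have a definite area elsewhere. We make the second alternative cheap to rule out by pushing the boundary of the cube inward until almost no volume is left away from the points. The resulting product of moduli is of order $7^r/(3^r\cdot3^r)$.

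The combinatorial input is an integer form of Steane's seven-qubit code \cite{Ste}, concatenated with itself. Integer forms of this code appear in \cite{MG}. The use of quantum codes to violate inequalities between volume and areas of cycles comes from the study of systolic freedom; see Freedman and Hastings \cite{FHa}. An earlier failure of duality of moduli, for closed curves in a twisted solid torus, was found by Freedman and He \cite{FH}.

Section \ref{sec:prelim} collects the tools from measure theory and topology, and Section \ref{sec:lower} proves Theorem \ref{thm:main}(a). The two systems of surfaces are constructed in Section \ref{sec:systems} and used in Section \ref{sec:failure} to prove Theorem \ref{thm:main}(b). Theorem \ref{thm:surface} is proved in Section \ref{sec:tangent}.

\section{Preliminaries}\label{sec:prelim}

We define $\cH^k$ using the gauge $2^{-k}\omega_k(\diam)^k$, so that $\cH^0$ is counting measure. Lebesgue outer measure is denoted by $|\cdot|$, and the upper integral by $\int^*$. We need Eilenberg's coarea inequality with a separate Lipschitz constant for each coordinate.

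\begin{lemm}\label{lem:coarea}
Let $0\le k<n$ and let $Y$ be a metric space with $\cH^n(Y)<\infty$. Suppose that the $i$th coordinate of $u\colon Y\to\R^{n-k}$ is $\ell_i$-Lipschitz. Then for every Borel function $\sigma\ge0$,
\[
\int^*_{\R^{n-k}}\int_{u^{-1}(t)}\sigma\,d\cH^k\,dt\le\frac{2^{n-k}\omega_k}{\omega_n}\,\ell_1\cdots\ell_{n-k}\int_Y\sigma\,d\cH^n .
\]
\end{lemm}

\begin{proof}
Write $\sigma$ as a countable positive combination of characteristic functions. Since the upper integral is countably subadditive, we may assume that $\sigma=1$.

Cover $Y$ by nonempty sets $Y_l$ of diameter $d_l<1/j$ with $\sum2^{-n}\omega_nd_l^n\le\cH^n(Y)+1/j$. The set $u(Y_l)$ lies in a box $R_l$ with sides $\ell_id_l$. Put $G_j=\sum_l2^{-k}\omega_kd_l^k\chi_{R_l}$. Then $\cH^k(u^{-1}(t))\le\liminf_jG_j(t)$, and
\[
\int G_j\,dt=2^{-k}\omega_k\,\ell_1\cdots\ell_{n-k}\sum_ld_l^n .
\]
Fatou's lemma completes the proof.
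\end{proof}

In the next two lemmas, $Q$ is a metric $n$-cube and $k=\#J$.

\begin{lemm}\label{lem:basic}
Let $S\subset Q$ be compact.
\begin{enumerate}
\item[(i)] If $g\colon S\cup A_J\to\R^J\setminus\{0\}$ is continuous and $g|_{A_J}$ is homotopic to $\pi_J|_{A_J}$ in $\R^J\setminus\{0\}$, then $S\notin\Ge_J$.
\item[(ii)] If $S\notin\Ge_J$, then there is an open $U\supset S$ such that $H_k(U,U\cap A_J;G)\to H_k(Q,A_J;G)$ is zero for every abelian group $G$.
\item[(iii)] If $S\in\Ge_J$, then $\pi_J(S)=I^J$. Moreover, $\Mod_p\Ge_J<\infty$.
\item[(iv)] If $k=1$, then $\Mod_p\Gamma_J=\Mod_p\Ge_J$, and this is the $p$-modulus of the curves in $Q$ joining the two components of $A_J$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (i) is Borsuk's homotopy extension theorem.

For (ii), use Tietze's theorem to find $g\colon Q\to\R^J$ that equals $\pi_J$ on $A_J$ and has no zero in $S$. Put $U=\{g\ne0\}$. The map $g$ is homotopic to $\pi_J$ relative to $A_J$, so it induces an isomorphism $H_k(Q,A_J;G)\to H_k(\R^J,\R^J\setminus\{0\};G)$. This isomorphism vanishes on the classes that come from $U$.

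For (iii), apply (i) to $\pi_J-y$ with $y\in(-1,1)^J$. This shows that $\pi_J(S)$ contains $(-1,1)^J$, and it is compact. Next fix a Lipschitz map $g\colon Q\to\R^J$ with $|g-\pi_J|<1/2$. The same argument shows that $g(S)\supset(-1/2,1/2)^J$ for all $S\in\Ge_J$. Hence $\cH^k(S)$ has a positive lower bound, and a constant function is admissible.

For (iv), the image of a curve joining the two faces is a spanning set. So every function admissible for $\Gamma_J$ is admissible for the curves. Conversely, an essential set $S$ contains a continuum meeting both faces. Otherwise $S$ splits into two disjoint compact sets, each missing one face, and $\pi_J|_{A_J}$ extends with values $\pm1$. If $\cH^1(S)<\infty$, this continuum contains an injective rectifiable curve joining the faces \cite[Proposition 2.1]{RR}. Therefore, if $\rho$ is admissible for the curves, then $\rho+\varepsilon$ is admissible for $\Ge_J$ for every $\varepsilon>0$.
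\end{proof}

\begin{lemm}\label{lem:fibre}
For each $i\notin J$, let $u_i\colon Q\to\R$ be continuous, negative on $\{\pi_{\{i\}}=-1\}$ and positive on $\{\pi_{\{i\}}=1\}$. Let $u=(u_i)_{i\notin J}$. Then $u^{-1}(0)\in\Gamma_J$.
\end{lemm}

\begin{proof}
We may assume that $Q=I^n$. Given an open $U\supset u^{-1}(0)$, approximate $u$ by a smooth map $v$ that satisfies the same sign conditions and has $v^{-1}(0)\subset U$. By Sard's theorem, we may take $0$ to be a regular value of $v$ on each open face of $I^n$, including the interior. Then $M=v^{-1}(0)$ is a compact oriented $k$-manifold with corners, with boundary in $A_J$.

The class of $M$ in $H_k(Q,A_J;\Z)\cong\Z$ is the degree of $\pi_J|_M$ at a regular value $s\in(-1,1)^J$. Up to sign, this is the degree of $(\pi_J,v)$ at $(s,0)$. The latter is $1$, since the linear homotopy from $(\pi_J,v)$ to the identity omits $(s,0)$ on $\partial I^n$.
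\end{proof}

\section{Reciprocal lower bound}\label{sec:lower}

The following lemma is a form of the approximation theorem of Eriksson-Bique and Poggi-Corradini \cite[Section 3]{EP}. We include the proof, which follows theirs.

\begin{lemm}\label{lem:potential}
Let $Y_0,Y_1$ be disjoint nonempty closed subsets of a compact metric space $Q$, and let $0<\lambda<1$. Let $\rho\colon Q\to[c,\infty]$ be lower semicontinuous, where $c>0$. Suppose that $\int_\gamma\rho\,ds\ge1$ for every rectifiable curve $\gamma$ from $Y_0$ to $Y_1$. Then there are a continuous function $g\le\rho$, a number $\delta>0$ and a function $u\colon Q\to[0,\lambda]$ such that $u|_{Y_0}=0$, $u|_{Y_1}=\lambda$ and
\begin{equation}\label{eq:lip}
|u(x)-u(y)|\le\max\{g(x),g(y)\}\,d(x,y)\quad\text{whenever }d(x,y)\le\delta .
\end{equation}
\end{lemm}

\begin{proof}
Choose continuous functions $g_j\ge c$ increasing to $\rho$. Let $v_j(x)$ be the infimum of $\sum_ig_j(x_i)\,d(x_i,x_{i+1})$ over finite chains from $Y_0$ to $x$ with steps of size at most $1/j$. Then $u=\min\{v_j,\lambda\}$ vanishes on $Y_0$ and satisfies \eqref{eq:lip} with $g=g_j$ and $\delta=1/j$. It suffices to find $j$ such that $v_j\ge\lambda$ on $Y_1$.

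Suppose there is no such $j$. For each $j$, choose a chain from $Y_0$ to $Y_1$ whose sum is less than $\lambda$. Its length $T_j=\sum d(x_i,x_{i+1})$ is at most $\lambda/c$. Let $\gamma_j\colon[0,\lambda/c]\to Q$ be the step function that stays at $x_i$ for time $d(x_i,x_{i+1})$, and at the last point from time $T_j$ on. Then
\[
d(\gamma_j(s),\gamma_j(t))\le|s-t|+1/j .
\]
By the Arzel\`a--Ascoli argument, along a subsequence $T_j\to T$ and $\gamma_j$ converges uniformly to a $1$-Lipschitz map. Its restriction $\gamma$ to $[0,T]$ joins $Y_0$ to $Y_1$. For each fixed $l$,
\[
\int_\gamma g_l\,ds\le\int_0^Tg_l(\gamma(t))\,dt=\lim_j\int_0^{T_j}g_l(\gamma_j(t))\,dt\le\lambda,
\]
because $g_l\le g_j$ for $j\ge l$. Monotone convergence gives $\int_\gamma\rho\,ds\le\lambda<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Relabel so that $J_i=\{i\}$ for $i<m$, and put $k=k_m$. Then $m-1=n-k$ and $\omega_{k_1}\cdots\omega_{k_m}=2^{n-k}\omega_k$.

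Let $\rho_i\in L^{p_i}(Q)$ be admissible for $\Gamma_{J_i}$. By the Vitali--Carath\'eodory theorem, we may assume that each $\rho_i$ is lower semicontinuous and has a positive lower bound, at the cost of an arbitrarily small increase in its norm. Fix $0<\lambda<1$. For $i<m$, apply Lemma \ref{lem:potential} to $\rho_i$ and the two components of $A_{J_i}$. We obtain functions $u_i$ and $g_i$ and a common $\delta$. Put $u=(u_1,\dots,u_{m-1})$. By Lemma \ref{lem:fibre}, $u^{-1}(t)\in\Gamma_{J_m}$ for all $t\in(0,\lambda)^{n-k}$. Thus
\begin{equation}\label{eq:levels}
\lambda^{n-k}\le\int^*_{\R^{n-k}}\int_{u^{-1}(t)}\rho_m\,d\cH^k\,dt .
\end{equation}

Partition $Q$ into finitely many Borel sets of diameter at most $\delta$ on which every $g_i$ oscillates by at most $\varepsilon$. On each of these sets, $u_i$ is Lipschitz with constant the supremum of $g_i$ over the set. Apply Lemma \ref{lem:coarea} to each set, sum, and let $\varepsilon\to0$. With H\"older's inequality, this gives
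\[
\lambda^{n-k}\le\frac{2^{n-k}\omega_k}{\omega_n}\int_Qg_1\cdots g_{m-1}\rho_m\,d\cH^n\le\frac{2^{n-k}\omega_k}{\omega_n}\prod_{i=1}^m\|\rho_i\|_{p_i} .
\]
Letting $\lambda\to1$ and taking infima proves \eqref{eq:main}.

Suppose that $Q$ is Euclidean. Each $u_i$ is bounded and satisfies \eqref{eq:lip}, so it has a Lipschitz extension to $\R^n$. At almost every point of $Q$ we have $|\nabla u_i|\le g_i$. By Hadamard's inequality, the Jacobian of $u$ is at most $g_1\cdots g_{m-1}$ there. The coarea formula then bounds the right side of \eqref{eq:levels} by $\int_Qg_1\cdots g_{m-1}\rho_m$, and we obtain the constant $1$.

It remains to prove sharpness. In $(\R^k,\ell^\infty)$, a set of diameter $d$ lies in a cube of side $d$, so $\cH^k$ is $2^{-k}\omega_k$ times Lebesgue measure. Give $I^n$ the $\ell^\infty$-metric. Then $\cH^n(I^n)=\omega_n$, and $\cH^{k_i}(S)\ge\omega_{k_i}$ for $S\in\Ge_{J_i}$ by Lemma \ref{lem:basic}(iii). The admissible constants $\rho_i=1/\omega_{k_i}$ show that equality holds in \eqref{eq:main}. With the Euclidean metric on $I^n$, the constants $\rho_i=2^{-k_i}$ show that the product is $1$.
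\end{proof}

\section{Two systems of surfaces in $\R^4$}\label{sec:systems}

We begin with the combinatorial input. The first stage of the induction is an integer form of Steane's code, and the inductive step is concatenation of codes.

\begin{lemm}\label{lem:code}
For every $r\ge1$ there are a set $E$ with $7^r$ elements and a family $\cF$ of subsets of $E$, with $E\in\cF$, that have the following property. For each $T\subset E$ with $\#T<3^r$, there are functions $z,w\colon E\to\Z$ vanishing on $T$ such that
\begin{enumerate}
\item[(i)] $z=\sum_{F\in\cF}\nu_F\chi_F$ for some integers $\nu_F$ with $\sum_F\nu_F=1$;
\item[(ii)] $\sum_{e\in F}w(e)=1$ for every $F\in\cF$.
\end{enumerate}
\end{lemm}

\begin{proof}
For $r=1$, let $E_1=\{0,1\}^3\setminus\{0\}$. Let $\cF_1$ consist of $E_1$ and the three sets $\{s\in E_1:s_i=0\}$. Their characteristic functions are the restrictions of the polynomials $1$ and $1-X_i$.

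We may assume that $T=\{s,t\}$. If $s_i=t_i=1$ for some $i$, put $P=1-X_i$. Otherwise choose $i,j$ with $s_i=t_j=1$, and put $P=(1-X_i)+(1-X_j)-1$. In both cases $P$ vanishes on $T$, and $z=P|_{E_1}$ satisfies (i).

Put $w(e)=-(-1)^{e_1+e_2+e_3}P(e)$. Let $P'$ be one of the polynomials $1$ and $1-X_l$, and let $F$ be the corresponding set. Every monomial of $PP'$ omits a variable, so
\[
\sum_{e\in\{0,1\}^3}(-1)^{e_1+e_2+e_3}P(e)P'(e)=0 .
\]
Hence $\sum_{e\in F}w(e)=P(0)P'(0)=1$.

Given $(E_r,\cF_r)$, put $E_{r+1}=E_1\times E_r$. Let $\cF_{r+1}$ consist of the sets
\begin{equation}\label{eq:concat}
\bigcup_{s\in F}\{s\}\times F_s,\qquad F\in\cF_1,\quad(F_s)_{s\in E_1}\in\cF_r^{E_1}.
\end{equation}
Let $T\subset E_{r+1}$ with $\#T<3^{r+1}$, and put $T_s=\{e:(s,e)\in T\}$. The set $T'=\{s:\#T_s\ge3^r\}$ has at most two elements. Choose $z',w'$ on $E_1$ for $T'$. Choose $z^s,w^s$ on $E_r$ for $T_s$ if $s\notin T'$, and for the empty set if $s\in T'$. Then
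\[
z(s,e)=z'(s)z^s(e),\qquad w(s,e)=w'(s)w^s(e)
\]
vanish on $T$. Summing first over $e$ and then over $s$ gives (ii). For (i), let $\nu'_F$ and $\nu^s_{F_s}$ be the coefficients of $z'$ and $z^s$. Give the set \eqref{eq:concat} the coefficient $\nu'_F\prod_{s\in E_1}\nu^s_{F_s}$, adding coefficients when a set is repeated. These coefficients have sum $1$ and produce $z$.
\end{proof}

From now until the end of Section \ref{sec:failure}, we identify $\R^4$ with $\C\times\C$ and write its points as $q=(x,y)$. Put
\[
A=\partial I^2\times I^2,\qquad B=I^2\times\partial I^2,\qquad\sgn\zeta=\zeta/|\zeta| .
\]
Open balls in $\R^4$ are denoted by $\BB$, and open discs in $\C$ by $\DD$.

\begin{prop}\label{prop:systems}
For every $r\ge1$ there are closed sets $K,L\subset\R^4$, points $c_e=(0,b_e)$ indexed by a set $E$ with $7^r$ elements, and a number $\tau>0$ with the following properties.
\begin{enumerate}
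\item[(P1)] We have $K\cap L=\{c_e:e\in E\}$ and $K\cap A=L\cap B=\emptyset$. The balls $\BB(c_e,\tau)$ are disjoint and lie in the interior of $I^4$. In $\BB(c_e,\tau)$, the set $K$ coincides with the plane $\{x=0\}$, and $L$ with the plane $\{y=b_e\}$.
\item[(P2)] The set $K\cup L$ lies in a finite union of Lipschitz graphs over the $x$-plane or the $y$-plane. Each point of $K\setminus L$ can be joined to $\R^4\setminus I^4$ by a path in $K\setminus L$. The same holds for $L\setminus K$.
\item[(P3)] Let $T\subset E$ with $\#T<3^r$, and put $O_T=\bigcup_{e\in T}\BB(c_e,\tau)$. Then there are continuous maps
\[
\theta\colon(\R^4\setminus K)\cup O_T\to\mathbb{S}^1,\qquad\psi\colon(\R^4\setminus L)\cup O_T\to\mathbb{S}^1
\]
such that $\theta|_A$ is homotopic to $\sgn x$ and $\psi|_B$ is homotopic to $\sgn y$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $E$ and $\cF$ from Lemma \ref{lem:code}. On the circle of radius $1/2$ about $0\in\C$, choose distinct points $a_F$, $F\in\cF$, and distinct points $b_e$, $e\in E$. Choose $0<\tau<1/8$ so small that the closed discs $\overline\DD(a_F,2\tau)$ are disjoint, and that $\overline\DD(a_F,2\tau)$ misses the segment $[0,a_{F'}]$ whenever $F'\ne F$. We require the same for the points $b_e$.

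Let $\beta\colon\C\to[0,1]$ be smooth, equal to $1$ on $\DD(0,\tau)$ and to $0$ outside $\DD(0,2\tau)$. Define
\[
f_F(y)=a_F\Big(1-\sum_{e\in F}\beta(y-b_e)\Big),\qquad
g_e(x)=b_e\Big(1-\sum_{F\not\ni e}\beta(x-a_F)\Big),
\]
and let $K_F=\{x=f_F(y)\}$ and $L_e=\{y=g_e(x)\}$ be the graphs.

A point $(x,y)\in K_F\cap L_e$ has $x\in[0,a_F]$ and $y\in[0,b_e]$. If $e\in F$, then $g_e=b_e$ on $[0,a_F]$, so $y=b_e$ and $x=f_F(b_e)=0$. If $e\notin F$, then $f_F=a_F$ on $[0,b_e]$, so $x=a_F$ and $y=g_e(a_F)=0$. Thus
\begin{equation}\label{eq:meet}
K_F\cap L_e=\{c_e\}\ \text{ if }e\in F,\qquad K_F\cap L_e=\{(a_F,0)\}\ \text{ if }e\notin F .
\end{equation}
We remove the intersections of the second kind. Put $\Delta_F=\DD(a_F,\tau)\times\{0\}$ and
\[
K=\bigcup_FK_F,\qquad L=\Big(\bigcup_eL_e\Big)\setminus\bigcup_F\Delta_F .
\]
On $\DD(a_F,\tau)$, the function $g_e$ equals $b_e$ if $e\in F$ and $0$ otherwise. Hence $\Delta_F\cap\bigcup_eL_e$ is relatively open in $\bigcup_eL_e$, and $L$ is closed.

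At points of $\BB(c_e,\tau)$ we have
\begin{equation}\label{eq:local}
f_F(y)=0\ \text{ if }e\in F,\qquad f_F(y)=a_F\ \text{ if }e\notin F,\qquad g_{e'}(x)=b_{e'}\ \text{ for all }e' .
\end{equation}
Now (P1) follows from \eqref{eq:meet} and \eqref{eq:local}, since $E\in\cF$ and $|f_F|,|g_e|\le1/2$.

The set $K_F\setminus L$ is a graph over the complement of a finite set. The set $(L_e\cap L)\setminus K$ is a graph over the complement of a point and finitely many discs with disjoint closures. Both are path connected and unbounded, which gives (P2).

For (P3), take $z$, $(\nu_F)$ and $w$ from Lemma \ref{lem:code}. Define
\[
\theta=\prod_F\sgn\big(x-f_F(y)\big)^{\nu_F},\qquad\psi=\prod_e\sgn\big(y-g_e(x)\big)^{w(e)}
\]
outside $K$ and outside $\bigcup_eL_e$, respectively. Near $\Delta_F$, the only singular factor of $\psi$ is $\sgn y$, and its total exponent is
\[
\sum_{e\notin F}w(e)=\sum_{e\in E}w(e)-\sum_{e\in F}w(e)=0 .
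\]
So $\psi$ extends continuously to $\R^4\setminus L$. By \eqref{eq:local}, the only singular factors of $\theta$ and $\psi$ in $\BB(c_e,\tau)$ are $(\sgn x)^{z(e)}$ and $\sgn(y-b_e)^{w(e)}$. Both exponents vanish for $e\in T$, so both maps extend to $O_T$.

Finally, $|x|\ge1$ on $A$, so each map $\sgn(x-f_F(y))$ is homotopic to $\sgn x$ on $A$. The exponents $\nu_F$ have sum $1$, and hence $\theta|_A$ is homotopic to $\sgn x$. The same argument applies to $\psi|_B$.
\end{proof}

\section{Failure of the lower bound}\label{sec:failure}

The next lemma allows us to push a cube out of almost all of an open set.

\begin{lemm}\label{lem:push}
Let $U\subset\R^4$ be a bounded open set, each component of which contains a point outside $I^4$. For every $\eta>0$ there is a smooth isotopy $(h_t)_{0\le t\le1}$ of $\R^4$, compactly supported in $U$, such that $h_0$ is the identity and $|h_1(I^4)\cap U|<\eta$.
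\end{lemm}

\begin{proof}
Choose finitely many disjoint closed balls $D_i\subset U$ with $|U\setminus\bigcup D_i|<\eta$. In a connected manifold of dimension at least $2$, a finite tuple of distinct points can be carried to any other such tuple by a compactly supported isotopy. So there is an isotopy supported in $U$ whose final map $G$ takes the centers of all the $D_i$ outside $I^4$. Then $G$ also takes small concentric balls $D_i'\subset D_i$ outside $I^4$.

A radial isotopy, supported in disjoint balls slightly larger than the $D_i$, has a final map $G'$ with $G'(D_i)=D_i'$ for all $i$. The map $h_1=(G\circ G')^{-1}$ is then the final map of an isotopy of the required kind, because $h_1(I^4)$ misses every $D_i$.
\end{proof}

\begin{prop}\label{prop:four}
For every $r\ge1$ there are a compact set $C\subset\R^4$ and constants $\alpha,M>0$ with
\[
\alpha^2|C|=32\pi^2(7/9)^r
\]
that have the following property. For every $\eta>0$ there is a smooth $4$-cube $Q$ such that $|Q\setminus C|<\eta$ and the function
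\[
\rho=\alpha\chi_{Q\cap C}+M\chi_{Q\setminus C}
\]
is admissible for both $\Ge_{\{1,2\}}$ and $\Ge_{\{3,4\}}$.
\end{prop}

\begin{proof}
We use the notation of Proposition \ref{prop:systems}. Put $N=7^r$, $\Omega=(-2,2)^4$, and
\[
d_K=\dist(\cdot,K\cup B),\qquad d_L=\dist(\cdot,L\cup A).
\]
By (P1), we have $d_K=|x|$ and $d_L=|y-b_e|$ in $\BB(c_e,\tau/2)$. Also, both $K\cap(L\cup A)$ and $L\cap(K\cup B)$ equal $\{c_e:e\in E\}$.

Consider the points of $\overline\Omega$ that are within $\delta$ of both $K$ and $L\cup A$, or within $\delta$ of both $L$ and $K\cup B$. By compactness, we can fix $0<\delta<\tau/8$ so that each such point lies in some $\BB(c_e,\tau/2)$. It then lies in the closed ball $C_e=\overline\BB(c_e,2\delta)$. Put
\[
C=\bigcup_eC_e,\qquad\alpha=2\cdot3^{-r}\delta^{-2}.
\]
Then $|C|=8\pi^2N\delta^4$, so $\alpha^2|C|$ has the stated value.

\begin{step}
We divide the space outside $C$ into a region for $A$ and a region for $B$. Put $V_A=\{d_L<d_K\}$ and $V_B=\{d_K<d_L\}$, and let
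\[
U_A=(V_A\cap\Omega)\setminus C,\qquad U_B=(V_B\cap\Omega)\setminus C .
\]
These open sets are disjoint, and $A\cap U_B=B\cap U_A=\emptyset$. On $A\cup U_A$ we have $d_L\le d_K\le\dist(\cdot,K)$, and this set misses $C$. The choice of $\delta$ therefore gives the first of the following inequalities, and the second is symmetric:
\begin{equation}\label{eq:far}
\dist(\cdot,K)>\delta\ \text{ on }A\cup U_A,\qquad\dist(\cdot,L)>\delta\ \text{ on }B\cup U_B .
\end{equation}

We claim that
\begin{equation}\label{eq:null}
|I^4\cap\{d_K=d_L\}|=0 .
\end{equation}
Almost every point $q$ of this set is interior to $I^4$ and has $d_K(q)>0$, and the two functions are differentiable at $q$ with equal gradients. The nearest point to $q$ in $K\cup B$ is then $q'=q-d_K(q)\nabla d_K(q)$, and this is also the nearest point in $L\cup A$. So $q'=c_e$ for some $e$, or $q'\in A\cap B$. In the first case, $q-q'$ is orthogonal to both planes in (P1), which forces $q=q'$. In the second, a ball contained in $I^4$ touches two facets at the same point. Both cases are impossible, and \eqref{eq:null} follows.

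We also claim that every component of $U_A$ and of $U_B$ contains a point outside $I^4$. We give the argument for $U_B$; the other case is the same. Let $q\in U_B\cap I^4$, and follow the segment from $q$ to a nearest point $q'\in K\cup B$. Along it, $d_K$ decreases at unit speed while $d_L$ is $1$-Lipschitz, so the segment lies in $V_B$. If $q'\in B$, we can continue to the outside of $I^4$ within the open set $V_B$. Otherwise $q'\in K\setminus L$, and we continue by (P2) within $K\setminus L\subset V_B$. We stop the path shortly after it leaves $I^4$, so that it stays in $\Omega$.

This path avoids the points $c_e$, and $V_B\cap\BB(c_e,\tau/2)$ is a cone with vertex $c_e$. We can therefore push the path radially out to a sphere about $c_e$ of radius slightly greater than $2\delta$, without moving its endpoints. The result is a path in $U_B$, and the claim follows.
\end{step}

\begin{step}
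We construct the cube. Given $\eta>0$, apply Lemma \ref{lem:push} to $U_A\cup U_B$. Let $Q=h_1(I^4)\subset\Omega$, parametrized by $h=h_1$. The isotopy fixes every point outside $U_A\cup U_B$. Hence a point of $Q$ outside $U_A\cup U_B\cup C$ belongs to the null set in \eqref{eq:null}, and so $|Q\setminus C|<\eta$. The isotopy also preserves each of $U_A$ and $U_B$. Thus
\begin{equation}\label{eq:track}
h_t(A)\subset A\cup U_A,\qquad h_t(B)\subset B\cup U_B\qquad(0\le t\le1).
\end{equation}
\end{step}

\begin{step}
We introduce random perturbations, in the spirit of the Federer--Fleming deformation argument. Nothing in this step depends on $\eta$.

Fix Lipschitz functions $\phi_e\colon\R^4\to[0,1]$ with $\sum_e\phi_e=1$ and $\phi_e=1$ on $C_e$. Let $\xi_e$, $e\in E$, be independent random vectors, uniformly distributed in $[-\delta/2,\delta/2]^4$. Put
\[
\Phi_\xi(q)=q+\sum_e\phi_e(q)\xi_e .
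\]
These maps are Lipschitz with a common constant $\ell$, and they move points by at most $\delta$. For each $q$, some $\phi_e(q)$ is at least $1/N$. So the distribution of $\Phi_\xi(q)$ has density at most $(N/\delta)^4$.

Let $Y\subset\Omega$ have diameter at most $t$, and fix $q\in Y$. If $\Phi_\xi(Y)$ meets $K\cup L$, then $\Phi_\xi(q)$ lies in $(-3,3)^4$ and within $\ell t$ of $K\cup L$. By (P2), the set of such points has measure at most a constant times $t^2$. Applying this to the members of a cover, we find $M_0>0$ such that
\begin{equation}\label{eq:hit}
\mathbb{P}^*\big(\Phi_\xi(Y)\cap(K\cup L)\ne\emptyset\big)\le M_0\cH^2(Y)\qquad\text{for all }Y\subset\Omega,
\end{equation}
where $\mathbb{P}^*$ is outer probability. Put $M=2^NM_0$.
\end{step}

\begin{step}
We prove admissibility. Let $S\subset Q$ be compact with $\int_S\rho\,d\cH^2<1$. We must show that $S$ is not $\{1,2\}$-essential. Put
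\[
T=\{e:\cH^2(S\cap C_e)\ge\delta^2/2\}.
\]
Since $\alpha\cH^2(S\cap C)<1$, we have $\#T<3^r$.

On $C_e$, the map $\Phi_\xi$ is translation by $\xi_e$, and its image lies in $\BB(c_e,\tau)$. By (P1), $\Phi_\xi(S\cap C_e)$ meets $K$ only if the $x$-component of $-\xi_e$ lies in the projection of $S\cap C_e$ to the $x$-plane. For $e\notin T$, this has probability at most $1/2$. By independence, with probability at least $2^{-N}$ all the sets $\Phi_\xi(S\cap C_e)$ with $e\notin T$ miss $K$.

On the other hand, $\cH^2(S\setminus C)<1/M$. By \eqref{eq:hit}, the outer probability that $\Phi_\xi(S\setminus C)$ meets $K$ is less than $2^{-N}$. We can therefore fix $\xi$ such that
\[
\Phi_\xi(S)\subset(\R^4\setminus K)\cup O_T .
\]

Let $\theta$ be given by (P3) for this $T$. By \eqref{eq:far} and \eqref{eq:track}, $\Phi_\xi(h_t(A))$ misses $K$ for all $t$. So $g=\theta\circ\Phi_\xi$ is a continuous map $S\cup h(A)\to\mathbb{S}^1$. On $A$ we have homotopies
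\[
g\circ h\simeq\theta\circ\Phi_\xi\simeq\theta\simeq\sgn x .
\]
The first is $\theta\circ\Phi_\xi\circ h_t$. The second comes from the linear homotopy between $\Phi_\xi$ and the identity, which keeps $A$ away from $K$ by \eqref{eq:far}. The third is given by (P3). Since $A_{\{1,2\}}=h(A)$ and $\pi_{\{1,2\}}\circ h=x$, Lemma \ref{lem:basic}(i) shows that $S$ is not $\{1,2\}$-essential.

The same argument with $L$, $B$, $\psi$ and the $y$-plane shows that $S$ is not $\{3,4\}$-essential. \qedhere
\end{step}
\end{proof}

In particular, there are smooth $4$-cubes in which both conformal moduli $\Mod_2\Ge_{\{1,2\}}$ and $\Mod_2\Ge_{\{3,4\}}$ are arbitrarily small. The general case follows by taking products.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Relabel so that $1,2\in J_1$ and $3,4\in J_2$. Let $Q'$ and $\rho$ be the cube and the function from Proposition \ref{prop:four}, and put $A'=A_{\{1,2\}}\subset Q'$. Let $Q=Q'\times I^{n-4}$ with the product parametrization, and let $\tilde\rho(q,s)=\rho(q)$.

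We claim that $(\pi/\omega_{k_1})\tilde\rho$ is admissible for $\Ge_{J_1}$. Let $S\in\Ge_{J_1}$. Since $\rho$ has a positive lower bound, we may assume that $\cH^{k_1}(S)<\infty$. Put $J'=J_1\setminus\{1,2\}$. For $t\in(-1,1)^{J'}$, let $S_t=S\cap\pi_{J'}^{-1}(t)$, and let $S_t'$ be the projection of $S_t$ to $Q'$. If $J'$ is empty, there is just one slice, namely $S$.

The set $S_t'$ is $\{1,2\}$-essential. Otherwise there is a continuous $g\colon Q'\to\R^2$ that equals $\pi_{\{1,2\}}$ on $A'$ and has no zero in $S_t'$. Then
\[
G(q,s)=\big(g(q),\,\pi_{J'}(q,s)-t\big)
\]
has no zero in $S$. The linear homotopy from $G$ to $\pi_{J_1}$ has no zero in $A_{J_1}$. Indeed, its first component is nonzero when $q\in A'$, and its second component is nonzero when $\pi_{J'}(q,s)\in\partial I^{J'}$. This contradicts Lemma \ref{lem:basic}(i).

The projection to $Q'$ is $1$-Lipschitz, so $\int_{S_t}\tilde\rho\,d\cH^2\ge\int_{S_t'}\rho\,d\cH^2\ge1$. This proves the claim if $k_1=2$. If $k_1>2$, Lemma \ref{lem:coarea} applied to $\pi_{J'}|_S$ gives
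\[
2^{k_1-2}\le\frac{2^{k_1-2}\pi}{\omega_{k_1}}\int_S\tilde\rho\,d\cH^{k_1},
\]
which is again the claim.

In the same way, $(\pi/\omega_{k_2})\tilde\rho$ is admissible for $\Ge_{J_2}$. For $i\ge3$, the map $\pi_{J_i}$ is an orthogonal projection, so the constant $1$ is admissible for $\Ge_{J_i}$ by Lemma \ref{lem:basic}(iii). Hence, with a constant $c_n$ depending only on $n$,
\[
\prod_{i=1}^m(\Mod_{p_i}\Ge_{J_i})^{1/p_i}\le c_n\big(|C|+\eta\big)^{1-\frac1{p_1}-\frac1{p_2}}\prod_{i=1}^2\big(\alpha^{p_i}|C|+M^{p_i}\eta\big)^{1/p_i}.
\]
As $\eta\to0$, the right side tends to $c_n\alpha^2|C|=32\pi^2c_n(7/9)^r$. It is therefore less than $\varepsilon$ if we first take $r$ large and then $\eta$ small.
\end{proof}

\section{Tangent norms of metric surfaces}\label{sec:tangent}

We return to a metric surface $X=R\cup P$ and use two known results.

The first is due to Kirchheim \cite{Kir}. Up to a null set, $R$ is a countable disjoint union of bi-Lipschitz images $\varphi(D)$ of Borel sets $D\subset\R^2$. At almost every $\zeta\in D$, the metric differential of $\varphi$ is a norm, which represents the tangent plane at $x=\varphi(\zeta)$. In these coordinates, $\cH^2$ has density $\pi/|B_x|$ with respect to Lebesgue measure.

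The second is a recent result of Meier and Rajala \cite[Corollary 1.9]{MR}. There is a Borel set $Z\subset X$ with $\cH^2(Z)=0$ such that every rectifiable curve meeting $P$ in positive length also meets $Z$ in positive length. We use this only to justify the value $\Lambda=0$ on $P$.

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Put $\Lambda'=\Lambda$ on $R$ and $\Lambda'=4/\pi$ on $P$. Let $Y\subset Q$ be Borel and let $u=(u_1,u_2)\colon Y\to\R^2$, where $u_i$ is $\ell_i$-Lipschitz. We claim that
\begin{equation}\label{eq:area}
|u(Y)|\le\ell_1\ell_2\int_Y\Lambda'\,d\cH^2 .
\end{equation}
For subsets of $P$ and for null sets, this is Lemma \ref{lem:coarea} with $k=0$. So assume that $Y\subset\varphi(D)$. At almost every $\zeta\in\varphi^{-1}(Y)$, the differential of $u\circ\varphi$ maps $B_x$ into $[-\ell_1,\ell_1]\times[-\ell_2,\ell_2]$, where $x=\varphi(\zeta)$. If the differential is invertible, the preimage of this rectangle is a parallelogram containing $B_x$. Hence the Jacobian is at most
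\[
\frac{4\ell_1\ell_2}{|\Pi_x|}=\ell_1\ell_2\,\Lambda(x)\,\frac{\pi}{|B_x|},
\]
and the area formula gives \eqref{eq:area}.

Let $\rho_1\in L^p(Q)$ and $\rho_2\in L^q(Q)$ be admissible for $\Gamma_1(Q)$ and $\Gamma_2(Q)$. Suppose first that they are lower semicontinuous and have positive lower bounds. Take $u_i$ and $g_i$ from Lemma \ref{lem:potential}. By the Poincar\'e--Miranda theorem, $(u_1,u_2)$ maps $Q$ onto $[0,\lambda]^2$. Applying \eqref{eq:area} to the members of a fine partition, as in Section \ref{sec:lower}, gives $\lambda^2\le\int_Q\Lambda'g_1g_2\,d\cH^2$. Thus
\[
\int_Q\Lambda'\rho_1\rho_2\,d\cH^2\ge1 .
\]
By the Vitali--Carath\'eodory theorem, this extends to all admissible $\rho_1\in L^p$ and $\rho_2\in L^q$. The functions $\rho_i\chi_R+\infty\cdot\chi_Z$ are also admissible, and they vanish almost everywhere on $P$. Applying the last inequality to them gives
\begin{equation}\label{eq:weighted}
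\int_Q\Lambda\rho_1\rho_2\,d\cH^2\ge1 .
\end{equation}
The first assertion now follows from H\"older's inequality.

In a normed plane with unit ball $B_x$, take $Q=\Pi_x$. Opposite sides are at distance at least $2$, so the constant $1/2$ is admissible for both families. The left side of \eqref{eq:EP} is then at most $\cH^2(Q)/4=\pi|\Pi_x|/(4|B_x|)=1/\Lambda$. This proves the second assertion.

Finally, suppose that equality holds in \eqref{eq:EP}. By uniform convexity, minimizing sequences for the two moduli converge in $L^p$ and $L^q$. Their limits $\rho_1,\rho_2$ satisfy \eqref{eq:weighted}, while $\int_Q\rho_1\rho_2\,d\cH^2\le\pi/4$ by H\"older's inequality. Since $\Lambda\le4/\pi$, the set $\{\rho_1\rho_2>0\}$ has positive measure, and $\Lambda=4/\pi$ almost everywhere on it.
\end{proof}

\end{document}
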